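\documentclass{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\M}{\mathcal{M}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Escape of confined solitons of the NLS equation on metric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the long time fate of a soliton of the subcritical focusing NLS equation placed far out on a half-line of a metric graph. Caliaro and Noja proved that such a soliton stays on its half-line, and asked whether its center tends to infinity. We prove that it does on non-trapping graphs carrying a repulsive potential or delta vertex, however weak. These include the line, star graphs, trees without terminal edges and bubble towers. The result holds for every subcritical power and every small perturbation in the energy space. It needs no condition on the velocity or on the linearization at the soliton, and it gives a logarithmic rate outside a sparse set of times. It follows from a local decay estimate for solutions which may be arbitrarily large on one half-line. For purely Kirchhoff graphs we prove escape on star graphs and evenly branching trees, for a class of symmetric data containing all data supported on the root half-line. The general Kirchhoff case remains open.
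\end{abstract}

\maketitle

\section{Introduction}

The collision of an NLS soliton with a junction or a defect was first analysed rigorously at high speed and on finite time intervals, in \cite{HMZ} for a delta potential and in \cite{ACFN} for star graphs. For slow solitons, Caliaro and Noja \cite{CN} recently obtained a result valid for all times. They consider Kirchhoff graphs, other than the line, which satisfy the topological Assumption~H of \cite{AST}, and also the line with a non-negative potential or a repulsive delta. They show that a solution starting near a distant soliton remains, in $H^1$, near a soliton $e^{i\theta(t)}\phi_\mu(\cdot-c(t))$ on the same half-line. Their argument is variational and does not describe the motion of $c(t)$. Their simulations indicate that the soliton is pushed away, and in \cite[Section 6.2]{CN} they ask whether $c(t)\to+\infty$ at some rate, or whether it can stay bounded or oscillate.

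The difficulty is a mismatch of scales. If $\phi_\mu$ decays like $e^{-\kappa|x|}$, the force exerted by the core is of order $e^{-2\kappa c}$. The remainder has a fixed size, so for large $c$ its contribution to the modulation equations is far greater than this force. Nor is the remainder known to disperse: it may contain internal oscillations and small solitons.

In this paper we answer the question for all such data when the interaction is \emph{repulsive} and the graph is \emph{non-trapping}. Repulsive means that the potential and the delta couplings are non-negative and not all zero, and that the potential decreases to zero near infinity. Non-trapping is a linear condition. It holds on the line, on all trees satisfying Assumption~H, on bubble towers, and on many graphs with cycles. Our main result, Theorem~\ref{thm:escape}, states that for $2<p<6$ and $\sigma>\kappa$, every solution starting close enough to a distant soliton satisfies
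\begin{equation}\label{eq:intro}
\lim_{t\to\pm\infty}c(t)=+\infty,\qquad \int_{\R}e^{-2\sigma c(t)}\,dt\le C .
\end{equation}
The constant is independent of the datum. No relation is assumed between the size of the perturbation and the initial position or velocity. On the line this covers the delta potential and all the potentials of \cite[Proposition 6.2]{CN} with smooth monotone tails. Without monotonicity the soliton can be trapped forever.

We derive \eqref{eq:intro} from Theorem~\ref{thm:decay}, which does not mention solitons. It gives integrated local decay for any bounded solution that is small except on the far part of \emph{one} half-line. There the solution may contain any number of solitons or breathers.

For the pure Kirchhoff Laplacian, which is the principal setting of \cite{CN}, our answer is only partial. Theorem~\ref{thm:kirchhoff} proves $c(t)\to+\infty$ on star graphs and evenly branching trees for symmetric data. These include the slow solitons of \cite[Proposition 4.3]{CN} placed on the root half-line, which for a star graph is any half-line. General data on Kirchhoff graphs are not covered, for a reason explained in Section~\ref{sec:further}.

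For comparison, slow cubic solitons near a weak delta potential are described on long but finite time intervals in \cite{HZ}, and even data are treated by inverse scattering in \cite{DP}. The all-time results on soliton--potential interaction in \cite{Per,CM14,DSY} concern perturbative regimes and rest on showing that the remainder disperses. Particular escaping solutions are constructed in \cite{NR}. Local decay in the energy space has been proved by virial methods for small solutions and for defocusing equations \cite{CM19,Mar,CM24}, following Kowalczyk, Martel and Mu\~noz \cite{KMM}. To our knowledge, escape has not been proved before for a full $H^1$-neighborhood of a soliton at rest.

The proof never linearizes at the soliton. The momentum carried by a half-line is bounded, so the momentum flux into it has bounded time integral. Near the core the solution is small, and we decompose it into time frequencies. A propagating wave gives a positive flux, which is radiation pressure. An evanescent wave that does not grow along the other half-lines also gives a positive flux, because the interaction is repulsive. Hence the flux controls the whole solution near the core, whatever produces it further out. To exclude growth along the other half-lines, and to absorb the nonlinearity, we use the exponential virial weights and a weighted inequality of \cite{KMM}. The combination of a virial estimate with a linear estimate in the time frequency appears, for small solutions, in \cite{CM24}. A monotone momentum on star graphs was used in \cite{KPG} to prove the drift of shifted states.

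The paper is organized as follows. Section~2 fixes the setting and introduces the virial forms. Section~3 discusses the non-trapping assumption. Local decay is proved in Section~4 and the escape of solitons in Section~5. Section~6 shows what fails when the hypotheses are dropped and lists open problems.

\section{Preliminaries}

\subsection{Graphs and interactions}
Throughout, $\G$ is a connected metric graph with finitely many edges, of which $N\ge2$ are half-lines $e_1,\dots,e_N$. Each half-line is identified with $[0,\infty)$, and $\psi_j$ is the restriction of a function $\psi$ to $e_j$. The line is included, as two half-lines with a common vertex. The core $\K$ is the union of the bounded edges, and $\G_L$ is the union of $\K$ with the segments $[0,L]$ of the half-lines.

Given a real $V\in L^\infty(\G)$ and real numbers $\gamma_v$ at the vertices, let $H$ be the self-adjoint operator with form
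\[
q(\psi)=\int_\G \bigl(|\psi'|^2+V|\psi|^2\bigr)+\sum_v\gamma_v|\psi(v)|^2,\qquad \psi\in H^1(\G).
\]
It acts as $-\partial_x^2+V$. Its domain consists of the continuous functions, $H^2$ on each edge, whose outgoing derivatives at each vertex $v$ add up to $\gamma_v\psi(v)$. The Kirchhoff case is $V=0$, $\gamma_v=0$.

\begin{definition}
We call $H$ \emph{repulsive} if $V\ge0$ and all $\gamma_v\ge0$, if they do not all vanish, and if on each half-line $V$ is $C^1$, non-increasing and tends to $0$.
\end{definition}

An initial segment of a half-line can be moved into $\K$ by inserting a vertex. So smoothness and monotonicity are really required only near infinity.

\subsection{The NLS equation and its solitons}
Let $p>2$, $\alpha=p-2$ and $f(u)=|u|^\alpha u$. We consider
\begin{equation}\label{eq:nls}
i\partial_tu=Hu-f(u).
\end{equation}
For $p<6$ this equation is globally well posed in $H^1(\G)$. The mass $\|u\|_{L^2}^2$ and the energy $E(u)=\frac12q(u)-\frac1p\|u\|_{L^p}^p$ are conserved, and they bound the $H^1$ norm; see \cite{Caz,CFN}. By interpolation, a solution bounded in $H^1$ is uniformly continuous in time with values in $L^2\cap L^\infty$.

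Let $E_0$ be the energy with $V=0$ and $\gamma_v=0$. For $2<p<6$ let $\phi_\mu$ be the positive even soliton of mass $\mu$ on $\R$. It solves
\[
\phi_\mu''+\phi_\mu^{p-1}=\kappa^2\phi_\mu
\]
for some $\kappa>0$, and it is a multiple of $\operatorname{sech}^{2/\alpha}(\alpha\kappa x/2)$. Assumption~H means that every point of $\G$ lies on a trail containing two half-lines. We use the following known facts. A minimizing sequence is one whose mass tends to $\mu$ and whose energy $E_0$ tends to the infimum at mass $\mu$.

\begin{proposition}[\cite{AST,AST2,CFN,CL}]\label{prop:var}
Let $2<p<6$ and let $\G$ satisfy Assumption~H.
\begin{itemize}
\item[i)] The infimum of $E_0$ on $\G$ at mass $\mu$ equals $E_0(\phi_\mu)$.
\item[ii)] Along a subsequence, a minimizing sequence either converges in $H^1(\G)$ to a minimizer, which vanishes nowhere, or runs away along some $e_j$. The latter means that, for every $L$, it tends to $0$ in $L^2\cap L^\infty$ outside the portion $(L,\infty)$ of $e_j$.
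\item[iii)] On $\R$, the $H^1$ distance of a minimizing sequence from the set $\{e^{i\theta}\phi_\mu(\cdot-c)\}$ tends to $0$.
\end{itemize}
\end{proposition}

\subsection{Virial forms on a half-line}
Assume that $H$ is repulsive, and fix a half-line. For a smooth weight $a\geq 0$ vanishing on $[0,1]$, set
\[
\Q[a](\psi)=\int_0^\infty\Bigl(2a'|\psi'|^2-\tfrac12a'''|\psi|^2+a|V'||\psi|^2\Bigr).
\]
If $a$ and its derivatives are bounded, an $H^1$ solution of \eqref{eq:nls} satisfies the usual local momentum identity
\begin{equation}\label{eq:virial}
\frac{d}{dt}\Im\int_0^\infty a\,\bar u_j\,\partial_xu_j=\Q[a](u_j)-\frac\alpha p\int_0^\infty a'|u_j|^p .
\end{equation}
Fix a smooth non-decreasing $\chi$, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. For $s\ge0$ define
\[
\zeta_s=\chi e^{-sx},\qquad a_s(x)=\int_0^x\zeta_s^2,\qquad \D_s(\psi)=\int_0^\infty|(\zeta_s\psi)'|^2,\qquad \Q_s=\Q[a_s],\qquad \F=\Q[\chi].
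\]
The form $\F$ is the quadratic part of the momentum flux. Integration by parts gives
\begin{equation}\label{eq:Qs}
\Q_s(\psi)=2\D_s(\psi)+\int_1^2e^{-2sx}W|\psi|^2+\int_0^\infty a_s|V'||\psi|^2,\qquad W=\chi\chi''-(\chi')^2 .
\end{equation}
The forms $\F$ and $\Q_0$ make sense on $H^1_{\rm loc}$ with values in $(-\infty,+\infty]$, and \eqref{eq:Qs} holds there for $s=0$. Since $\zeta_s\psi$ vanishes at $x=1$,
\begin{equation}\label{eq:local}
\|\psi\|_{H^1(2,L)}^2\le C\,\D_s(\psi),
\end{equation}
where $C$ depends only on $L$ and on an upper bound for $s$.

The next inequality is due to Kowalczyk, Martel and Mu\~noz \cite{KMM}. We include the proof because we need the constant.

\begin{lemma}\label{lem:kmm}
For $s>0$ and $\psi\in H^1(0,\infty)$,
\[
\frac\alpha p\int_2^\infty e^{-2sx}|\psi|^p\le\frac{p}{\alpha s^2}\int_2^\infty|\psi|^\alpha\,|(\zeta_s\psi)'|^2 .
\]
\end{lemma}

\begin{proof}
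Let $w=\zeta_s\psi$ and $I=\int_2^\infty e^{-2sx}|\psi|^p=\int_2^\infty e^{\alpha sx}|w|^p=\int_2^\infty|\psi|^\alpha|w|^2$. We integrate by parts and drop the boundary term, which is non-positive:
\[
\alpha sI\le p\int_2^\infty|\psi|^\alpha|w||w'|\le pI^{1/2}\Bigl(\int_2^\infty|\psi|^\alpha|w'|^2\Bigr)^{1/2}.\qedhere
\]
\end{proof}

\section{The non-trapping assumption}

We want waves in the core to be detectable from the half-lines. Odd waves on a loop or on a bubble are not detectable, but they do not interact with the rest of the graph at any order that matters to us, so we factor them out.

Call two bounded edges \emph{twins} if they join the same two vertices and have the same length and the same potential. A loop with symmetric potential becomes a pair of twins once its midpoint is made a vertex. Fix a family, possibly empty, of disjoint pairs of twins. Let $P$ replace the two components of a function on each pair by their mean, and leave the other components unchanged. Then $P$ is an orthogonal projection commuting with $H$. Since $f(z)+f(z')=f(z)-f(-z')$, we have
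\begin{equation}\label{eq:Pf}
|Pf(\psi)|\le(1+\alpha)\|\psi\|_{L^\infty(\G_L)}^\alpha|P\psi|\qquad\text{on }\G_L .
\end{equation}

\begin{definition}
We call $H$ \emph{non-trapping} if, for some such $P$, the following holds. For every $k_0>0$ there is $C$ such that, for all $k\ge k_0$ and all $\psi=P\psi\in D(H)$,
\begin{equation}\label{eq:nt}
\|\psi\|_{L^2(\K)}\le C\Delta,\qquad \Delta:=\|(H-k^2)\psi\|_{L^2(\K)}+\sum_{j=1}^N\bigl(k|\psi_j(0)|+|\psi_j'(0)|\bigr).
\end{equation}
\end{definition}

We shall repeatedly use an elementary estimate. Suppose $-\psi''+V\psi-k^2\psi=F$ on a bounded interval $I$, with $k\ge k_0$, and let $n_\psi=(k^2|\psi|^2+|\psi'|^2)^{1/2}$. Then $|n_\psi'|\le k_0^{-1}\|V\|_\infty n_\psi+|F|$. Hence
\begin{equation}\label{eq:ode}
\max_In_\psi\le C\bigl(\min_In_\psi+\|F\|_{L^2(I)}\bigr),
\end{equation}
with $C$ independent of $k$.

\begin{proposition}\label{prop:nt}
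The operator $H$ is non-trapping in each of the following cases.
\begin{itemize}
\item[i)] After each pair of twins is merged into one edge, $\G$ is a tree with at most one vertex of degree one.
\item[ii)] $\G$ has no loops or multiple edges, every vertex carries a half-line, $V=0$ on $\K$, and the edge lengths lie outside a set of measure zero.
\end{itemize}
\end{proposition}

Case i) contains the line, the star graphs and all trees satisfying Assumption~H, with $P$ the identity. It also contains the bubble towers, if $V$ is symmetric on each bubble. These trees are the graphs of type~I in the theory of resonances of Colin de Verdi\`ere and Truc \cite{CT}.

\begin{proof}
i) Root the tree at the vertex of degree one, or anywhere if there is none. At any other vertex, continuity and the vertex condition bound $n_\psi$ on the edge leading to the root by its values on the remaining edges, of which there is at least one. Starting from the half-lines and using \eqref{eq:ode} on each edge, we get $n_\psi\le C\Delta$ on $\K$.

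ii) We claim that for almost all lengths $\ell_e$ and every $k_0>0$ there is $b>0$ such that
\[
k\max_{e\in\mathcal C}|\sin k\ell_e|\ge b\qquad\text{for all }k\ge k_0\text{ and all cycles }\mathcal C .
\]
A cycle has at least three edges, of lengths $\ell_1,\ell_2,\ell_3$. Suppose $k$ is large and $k|\sin k\ell_i|\le1$ for $i=1,2,3$. Let $m$ be the integer nearest to $k\ell_1/\pi$. Then $m\ell_2/\ell_1$ and $m\ell_3/\ell_1$ are both within $C/m$ of an integer. By the Borel--Cantelli lemma, for almost all lengths this happens for finitely many $m$. On compact ranges of $k$ the claim holds as soon as $\ell_2/\ell_1$ is irrational.

At every vertex $|\psi|\le\Delta/k$. Variation of constants therefore gives $|\psi_e'(0)\sin k\ell_e|\le C\Delta$ on each bounded edge $e$. By \eqref{eq:ode}, $n_\psi\le Ck\Delta$ on the edges with $k|\sin k\ell_e|\ge b$. The other bounded edges form a forest. We remove its leaves one at a time, using the vertex condition and \eqref{eq:ode}, and obtain the same bound on them. Thus $|\psi|\le C\Delta$ on $\K$.
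\end{proof}

\section{Local decay for solutions which are large on one half-line}

In this section $H$ is repulsive and non-trapping. Constants may depend on $p$, $\G$ and $H$.

\begin{theorem}\label{thm:decay}
Let $p>2$ and $B>0$. There exist $\varepsilon_*>0$ and $R>0$ with the following property. Let $u\in C([0,\infty),H^1(\G))$ solve \eqref{eq:nls}, and suppose that for all $t\ge0$
\begin{equation}\label{eq:hyp}
\|u(t)\|_{H^1(\G)}\le B,\qquad |u(t)|\le\varepsilon_*\ \text{ outside the portion $(R,\infty)$ of $e_1$}.
\end{equation}
Then, for every $L>2$,
\begin{equation}\label{eq:decay}
\int_0^\infty\Bigl(\|Pu\|_{L^2(\G_L)}^2+\sum_{j=1}^N\|u_j\|_{H^1(2,L)}^2+\int_2^\infty|V'||u_1|^2\,dx\Bigr)dt\le C(B,L).
\end{equation}
Moreover, as $t\to+\infty$, $Pu(t)\to0$ locally uniformly and the mass on each half-line converges.
\end{theorem}

\begin{remark}
The bound $B$ is arbitrary. In particular, no breather or other recurrent structure of any size can remain at a bounded distance along $e_1$ while satisfying \eqref{eq:hyp}.
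\end{remark}

Before proving the theorem we establish two linear statements. The first concerns exact solutions with a single frequency. The second is a stable version of it, uniform in the frequency.

\subsection{The flux of a single frequency}
A \emph{mode} of frequency $\omega\in\R$ is a function $\psi=P\psi$ which is locally in $D(H)$ and solves $(H+\omega)\psi=0$. No condition is imposed at infinity. On $e_j$ define
\begin{equation}\label{eq:T}
T_j=|\psi_j'|^2-(\omega+V)|\psi_j|^2=2|\psi_j'|^2-\tfrac12(|\psi_j|^2)'' .
\end{equation}
Then $T_j'=|V'||\psi_j|^2\ge0$, and
\begin{equation}\label{eq:FT}
\F(\psi_1)=\int_0^\infty(\chi'T_1+\chi T_1')=\lim_{x\to\infty}T_1(x)\in(-\infty,+\infty].
\end{equation}
If $\omega\ge0$, the function $|\psi_j|^2$ is convex. We call a mode \emph{admissible} if, for every $j\ge2$, $T_j\le0$ and $|\psi_j|$ is non-increasing.

\begin{lemma}\label{lem:modes}
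Let $\psi$ be a mode of frequency $\omega$.
\begin{itemize}
\item[i)] If $\psi_j'\in L^2$ for all $j\ge2$, then $\psi$ is admissible and $\Q_0(\psi_j)=0$ for $j\ge2$.
\item[ii)] If $\psi\ne0$ is admissible, then $\F(\psi_1)>0$. If also $\omega\ge0$, then $\inf_{x\ge1}e^{-\sqrt\omega x}|\psi_1(x)|>0$.
\item[iii)] For every $\Omega>0$ there is $b_\Omega>0$ such that $\F(\psi_1)\ge b_\Omega\|\psi_1\|_{L^2(1,2)}^2$ for all admissible modes with $\omega\le\Omega$.
\end{itemize}
\end{lemma}

\begin{proof}
Note first that if $\omega<0$ and $T_j\le0$, then $\psi_j=0$. Indeed $\omega+V<0$ for large $x$.

i) Let $\rho=|\psi_j|^2$. If $T_j(x_0)>0$, then $\frac12\rho''\le2|\psi_j'|^2-T_j(x_0)$ on $[x_0,\infty)$. This forces $\rho'\to-\infty$, which is impossible. So $T_j\le0$, and the case $\omega<0$ is settled.

Let $\omega\ge0$. The function $\rho$ is convex, and $\rho(x)=o(x)$ because $\psi_j'\in L^2$. Hence $\rho$ is non-increasing, $\rho'\to0$ and $\rho''\in L^1$. By \eqref{eq:T}, the monotone function $T_j$ is integrable, so $xT_j(x)\to0$. Therefore
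\[
\Q_0(\psi_j)=\int_0^\infty(a_0'T_j+a_0T_j')=\lim_{x\to\infty}a_0T_j=0 .
\]

ii) Let $\omega<0$. Then $\psi_j=0$ for $j\ge2$. By \eqref{eq:nt}, applied after cutting $\psi$ off far out, $\psi_1\ne0$. Thus $T_1>0$ for large $x$, and $\F(\psi_1)>0$ by \eqref{eq:FT}.

Let $\omega\ge0$, and let $\mathcal B$ be $\G$ with the portion $(1,\infty)$ of $e_1$ removed. For $j\ge2$, $|\psi_j|^2$ is convex and non-increasing, so its derivative tends to $0$. Green's formula then gives
\[
\Re\bigl(\bar\psi_1\psi_1'\bigr)(1)=\int_{\mathcal B}\bigl(|\psi'|^2+(\omega+V)|\psi|^2\bigr)+\sum_v\gamma_v|\psi(v)|^2 .
\]
Choose a simple path $\Gamma\subset\mathcal B$ from the point $1$ of $e_1$ to infinity along $e_2$, with arclength $y$. Then
\[
\int_\Gamma\bigl(|\psi'|^2+\omega|\psi|^2\bigr)=\sqrt\omega\,|\psi_1(1)|^2+\int_\Gamma|\partial_y\psi+\sqrt\omega\,\psi|^2 .
\]
We claim that
\begin{equation}\label{eq:strict}
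\Re\bigl(\bar\psi_1\psi_1'\bigr)(1)>\sqrt\omega\,|\psi_1(1)|^2 .
\end{equation}
The weak inequality follows from the last two identities. In case of equality, $\psi=\psi_1(1)e^{-\sqrt\omega y}$ on $\Gamma$ and $\psi'=0$ on $\mathcal B\setminus\Gamma$. Since $\mathcal B$ is connected, $\psi$ then vanishes either everywhere or nowhere on $\mathcal B$. In the first case $\psi=0$ on $\G$. In the second case the terms containing $V$ and $\gamma_v$ have a positive sum, because $H$ is repulsive, and equality fails. This proves \eqref{eq:strict}.

By \eqref{eq:strict} and convexity, $|\psi_1|$ is positive and increasing on $[1,\infty)$. Hence
\[
\F(\psi_1)=T_1(1)+\int_1^\infty|V'||\psi_1|^2\ge|\psi_1'(1)|^2-\omega|\psi_1(1)|^2>0 .
\]
Finally, $|\psi_1|''\ge\omega|\psi_1|$ and \eqref{eq:strict} give $|\psi_1(x)|\ge|\psi_1(1)|e^{\sqrt\omega(x-1)}$ for $x\ge1$.

iii) If $\omega\le-\|V\|_\infty-1$, then $T_1\ge|\psi_1|^2$, so $\F(\psi_1)\ge\sup|\psi_1|^2$. Consider next the admissible modes with $-\|V\|_\infty-1\le\omega\le\Omega$ and $\|\psi\|_{L^2(\G_3)}=1$. They solve linear ODEs with bounded Cauchy data, and admissibility is a closed condition. So they form a compact set for edgewise $C^1_{\rm loc}$ convergence. On this set $\F$ is positive by ii), and lower semicontinuous by Fatou's lemma. It therefore has a positive lower bound.
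\end{proof}

\subsection{Coercivity at all frequencies}
For positive $S,\delta,s$ consider the bounded Hermitian form on $H^1(\G)$
\[
\M(\psi)=\F(\psi_1)+\delta\,(\Q_S-\D_S)(\psi_1)+\sum_{j\ge2}(\Q_s-s\D_s)(\psi_j).
\]
The subtracted terms are set aside for the nonlinearity. The exponent $S$ will be large, to accommodate a large solution on $e_1$, and $s$ will be small.

\begin{lemma}\label{lem:coercive}
For every $S>0$ there exist $\delta,s\in(0,\frac14)$ such that, for all $\omega\in\R$ and all $\psi=P\psi\in D(H)$,
\begin{equation}\label{eq:coercive}
\M(\psi)\ge s\|\psi\|_{L^2(\G_3)}^2-s^{-1}\|(H+\omega)\psi\|_{L^2(\G_{1/s})}^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $b=b_{S^2}$ be given by Lemma~\ref{lem:modes}, and fix $\delta\in(0,\frac14)$ with $\delta\|W\|_\infty\le b/2$. By \eqref{eq:Qs},
\[
\M(\psi)\ge\delta\D_S(\psi_1)+\sum_{j\ge2}\D_s(\psi_j)-C\sum_{j\ge1}\|\psi_j\|_{L^2(1,2)}^2 ,
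\]
with $C$ independent of $s$. In particular, \eqref{eq:coercive} holds when $\psi=0$ on $\G_3$.

Suppose that \eqref{eq:coercive} fails along sequences $s_n\to0$, $\omega_n$, $\psi^n$, with $\|\psi^n\|_{L^2(\G_3)}=1$. Put $F^n=(H+\omega_n)\psi^n$. Then $\M(\psi^n)\le s_n$, and
\begin{equation}\label{eq:apriori}
\delta\D_S(\psi_1^n)+\sum_{j\ge2}\D_{s_n}(\psi_j^n)+s_n^{-1}\|F^n\|_{L^2(\G_{1/s_n})}^2\le s_n+C\sum_{j\ge1}\|\psi_j^n\|_{L^2(1,2)}^2\le C .
\end{equation}
Thus $F^n\to0$ in $L^2_{\rm loc}$. By \eqref{eq:local}, each $\psi_j^n$ is bounded in $H^1(2,4)$. After passing to a subsequence there are three cases.

\emph{Case 1: $\omega_n\to+\infty$.} Let $\eta$ be a cut-off equal to $1$ on $\G_3$ and supported in $\G_4$. Then
\[
\omega_n\le q(\eta\psi^n)+\omega_n\|\eta\psi^n\|_{L^2}^2=\|\eta'\psi^n\|_{L^2}^2+\Re\langle F^n,\eta^2\psi^n\rangle\le C,
\]
a contradiction.

\emph{Case 2: $\omega_n=-k_n^2\to-\infty$.} Use the same identity with $\eta$ supported in the segment $(2,4)$ of $e_j$. It bounds $k_n\|\eta\psi_j^n\|_{L^2}$ by $C(\|\psi_j^n\|_{H^1(2,4)}+\|F^n\|_{L^2(\G_4)})$. Together with \eqref{eq:ode}, this yields
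\begin{equation}\label{eq:high}
\max_{[0,4]}\bigl(k_n|\psi_j^n|+|(\psi_j^n)'|\bigr)\le C\bigl(\|\psi_j^n\|_{H^1(2,4)}+\|F^n\|_{L^2(\G_4)}\bigr),\qquad 1\le j\le N .
\end{equation}
The right side is bounded, so $\psi_j^n\to0$ uniformly on $[0,4]$. Then the middle term of \eqref{eq:apriori} tends to $0$. By \eqref{eq:local}, so does the right side of \eqref{eq:high}. Now \eqref{eq:nt} gives $\psi^n\to0$ in $L^2(\K)$, which contradicts the normalization.

\emph{Case 3: $\omega_n\to\omega\in\R$.} By the ODE, $\psi^n$ is bounded in $H^2$ on every bounded part of every edge. A subsequence converges edgewise in $C^1_{\rm loc}$ to a mode $\psi$ of frequency $\omega$, with $\|\psi\|_{L^2(\G_3)}=1$. When $\M$ is written by means of \eqref{eq:Qs}, all its integrands are non-negative outside the segments $[1,2]$. Fatou's lemma gives
\[
\F(\psi_1)+\delta\D_S(\psi_1)-\delta\|W\|_\infty\|\psi_1\|_{L^2(1,2)}^2+\sum_{j\ge2}\Q_0(\psi_j)\le0 .
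\]
In particular all the terms are finite, so $\psi_j'\in L^2$ for $j\ge2$. By Lemma~\ref{lem:modes}~i), $\psi$ is admissible and the last sum vanishes. Since $\D_S(\psi_1)<\infty$, we have $|\psi_1(x)|\le C\sqrt x\,e^{Sx}$ for $x\ge2$. Part ii) then forces $\omega\le S^2$. By part iii) and the choice of $\delta$, the left side is at least $\frac12\F(\psi_1)$. This is positive by part ii), a contradiction.
\end{proof}

\subsection{Proof of local decay}

\begin{proof}[Proof of Theorem~\ref{thm:decay}]
Let $S^2=2pB^\alpha/\alpha$. Take $\delta$ and $s$ from Lemma~\ref{lem:coercive}, and set $R=1/s$. The constants below do not depend on $\varepsilon_*\le1$. Define
\[
J(t)=\Im\int_0^\infty(\chi+\delta a_S)\,\bar u_1\partial_xu_1+\sum_{j\ge2}\Im\int_0^\infty a_s\,\bar u_j\partial_xu_j,
\]
\[
X(t)=\delta\D_S(u_1)+s\sum_{j\ge2}\D_s(u_j),\qquad Y(t)=\tfrac12X(t)+s\|Pu\|_{L^2(\G_3)}^2 .
\]
Both $|J|$ and $Y$ are bounded by a constant $C$. By \eqref{eq:local},
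\begin{equation}\label{eq:Y}
\|Pu\|_{L^2(\G_L)}^2+\sum_{j\geq 1}\|u_j\|_{H^1(2,L)}^2\le C_LY .
\end{equation}

By \eqref{eq:virial}, $J'$ equals $\M(u)+X$ minus the nonlinear terms. On the segments $[1,2]$ these terms are at most $C\varepsilon_*^\alpha Y$. On $[2,\infty)$ we apply Lemma~\ref{lem:kmm}. On $e_1$ we use $\|u_1\|_{L^\infty}\le B$ and the choice of $S$. On the other half-lines we require $p\varepsilon_*^\alpha/(\alpha s^2)\le s/2$. These contributions add up to at most $X/2$. Since $\M(u)=\M(Pu)$, we obtain
\begin{equation}\label{eq:Jprime}
J'\ge\M(Pu)+\tfrac12X-C\varepsilon_*^\alpha Y .
\end{equation}

The term $\M(Pu)$ need not be positive at a given time, so we integrate it. For $T>1$ let $\vartheta$ be a smooth cut-off, supported in $[0,T+1]$ and equal to $1$ on $[1,T]$, with $|\vartheta'|\le2$. The function $U=\vartheta Pu$ solves
\[
i\partial_tU-HU=G,\qquad G=i\vartheta'Pu-\vartheta Pf(u).
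\]
Its Fourier transform in time satisfies $\hat U(\omega)=P\hat U(\omega)\in D(H)$ and $(H+\omega)\hat U(\omega)=-\hat G(\omega)$. We apply \eqref{eq:coercive} at each frequency and use Plancherel's theorem:
\[
\int\vartheta^2\M(Pu)\,dt\ge s\int\vartheta^2\|Pu\|_{L^2(\G_3)}^2\,dt-s^{-1}\int\|G\|_{L^2(\G_R)}^2\,dt .
\]
By \eqref{eq:Pf}, \eqref{eq:hyp} and \eqref{eq:Y}, the last integral is at most $C+C\varepsilon_*^{2\alpha}\int\vartheta^2Y\,dt$. Now multiply \eqref{eq:Jprime} by $\vartheta^2$ and integrate. Since $|\int\vartheta^2J'|=|\int(\vartheta^2)'J|\le C$, we find
\[
\int\vartheta^2Y\,dt\le C+C\varepsilon_*^\alpha\int\vartheta^2Y\,dt,
\]
with $C$ independent of $T$. For small $\varepsilon_*$ this gives $\int_0^\infty Y\,dt\le C$.

By \eqref{eq:Y}, the first two terms of \eqref{eq:decay} are controlled. For the third, \eqref{eq:virial} with $a=\chi$ gives
\[
\int_2^\infty|V'||u_1|^2\le\frac d{dt}\Im\int_0^\infty\chi\,\bar u_1\partial_xu_1+C\|u_1\|_{L^2(1,2)}^2 ,
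\]
and we integrate in time. Locally uniform decay follows from \eqref{eq:decay}, uniform continuity in time and the $H^1$ bound. Finally, the time derivative of $\int\chi(x-1)|u_j|^2dx$ is bounded by $C\|u_j\|_{H^1(2,3)}^2$, which is integrable. Together with local decay, this shows that the mass on $e_j$ converges.
\end{proof}

\section{Escape of confined solitons}

Let $2<p<6$ and $\mu>0$. We measure the distance from a soliton centered at the point $c$ of $e_j$ by
\[
d_j(\psi,c)=\|\psi\|_{H^1(\G\setminus e_j)}+\inf_{\theta\in\R}\|\psi_j-e^{i\theta}\phi_\mu(\cdot-c)\|_{H^1(0,\infty)} .
\]

\subsection{Repulsive interactions}
We can now state the main result. In it, $V_1$ is the restriction of $V$ to $e_1$.

\begin{theorem}\label{thm:escape}
Let $\G$ satisfy Assumption~H, the line being allowed, and let $H$ be repulsive and non-trapping. Let $\sigma>\kappa$. There exist $\varepsilon_0,M_0,C>0$ such that, for any $0<\varepsilon\le\varepsilon_0$ and $M\ge M_0$, there are $\delta_0,L_0>0$ with the following property. If $d_1(u_0,L)<\delta_0$ for some $L\ge L_0$, then the solution of \eqref{eq:nls} with datum $u_0$ satisfies
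\begin{equation}\label{eq:confined}
d_1(u(t),c(t))<\varepsilon,\qquad c(t)>M,\qquad\text{for all }t\in\R,
\end{equation}
for some measurable function $c$. Every such function satisfies
\begin{equation}\label{eq:escape}
\lim_{t\to\pm\infty}c(t)=+\infty,\qquad\int_\R\Bigl(e^{-2\sigma c(t)}+V_1(c(t)-1)-V_1(c(t)+1)\Bigr)dt\le C .
\end{equation}
\end{theorem}

\begin{remark}
The total time the soliton spends in $\{c\le r\}$ is therefore at most $Ce^{2\sigma r}$, uniformly in the datum. Moreover
\[
c(t)\ge\frac{\log t}{2\sigma}
\]
for all $t\ge1$ outside a set of finite measure with respect to $dt/t$. If $-V_1'(x)\ge bx^{-1-\beta}$ for large $x$, with $b,\beta>0$, the time spent in $\{c\le r\}$ is only $O(r^{1+\beta})$.
\end{remark}

We first prove the weaker statement \eqref{eq:confined}. The argument is that of \cite[Propositions 4.1 and 6.2]{CN}, adapted to the simultaneous presence of a graph and a potential.

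\begin{lemma}\label{lem:confinement}
Let $\G$ satisfy Assumption~H and let $H$ be repulsive. For all $\varepsilon,M>0$ there are $\delta_0,L_0>0$ such that $d_1(u_0,L)<\delta_0$ and $L\ge L_0$ imply \eqref{eq:confined}.
\end{lemma}

\begin{proof}
Let $\psi^n$ have mass tending to $\mu$ and energy $E(\psi^n)\to E_0(\phi_\mu)$. Since $E\ge E_0$, Proposition~\ref{prop:var}~i) shows that $\psi^n$ is minimizing for $E_0$, and that $(E-E_0)(\psi^n)\to0$. The latter rules out convergence to a function without zeros. So a subsequence runs away along some $e_j$.

Extend $\psi_j^n$ to $x<0$ by $\psi_j^n(0)e^x$, and call the result $\tilde\psi^n$. Its mass tends to $\mu$, and
\[
E_0(\psi^n)=E_0(\tilde\psi^n)+\tfrac12\|(\psi^n)'\|_{L^2(\G\setminus e_j)}^2+o(1).
\]
Hence $\tilde\psi^n$ is minimizing on $\R$, and $\|\psi^n\|_{H^1(\G\setminus e_j)}\to0$. By Proposition~\ref{prop:var}~iii), $d_j(\psi^n,c_n)\to0$ for some $c_n$. The runaway property gives $c_n\to+\infty$.

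As $\delta_0\to0$ and $L_0\to\infty$, the mass and energy of $u_0$ tend to $\mu$ and $E_0(\phi_\mu)$, and both are conserved. By contradiction, for suitable $\delta_0,L_0$ and every $t$ there are $j$ and $c>M$ with $d_j(u(t),c)<\varepsilon$. We may assume $\varepsilon$ small. Then the sets of times corresponding to different $j$ are open and disjoint, so $j=1$ for all $t$. By continuity, $c$ can be chosen piecewise constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:escape}]
By Lemma~\ref{lem:confinement}, it remains to derive \eqref{eq:escape} from \eqref{eq:confined}. By time reversal it suffices to consider $t\ge0$.

Put $B=\|\phi_\mu\|_{H^1(\R)}+1$. If $\varepsilon_0$ is small and $M_0$ is large, \eqref{eq:confined} implies \eqref{eq:hyp}. It also implies $|u_1|\ge\phi_\mu(1)/2$ on $[c-1,c+1]$. By Theorem~\ref{thm:decay}, $u_1(t)\to0$ locally uniformly, so $c(t)\to+\infty$. The last term of \eqref{eq:decay} bounds the part of \eqref{eq:escape} containing $V_1$.

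For the exponential term we use \eqref{eq:virial} with $a=a_\sigma$. Choose $A$ with $p(2\phi_\mu(A))^\alpha\le\alpha\sigma^2$, and require $\varepsilon_0\le\phi_\mu(A)$. Split the right side of Lemma~\ref{lem:kmm} into the regions $|x-c|\ge A$ and $|x-c|<A$. This gives
\[
\frac\alpha p\int_2^\infty e^{-2\sigma x}|u_1|^p\le\D_\sigma(u_1)+C_1e^{-2\sigma c},
\]
where $C_1$ depends only on $p,A,B,\sigma$. By \eqref{eq:Qs},
\begin{equation}\label{eq:rate}
\frac d{dt}\Im\int_0^\infty a_\sigma\bar u_1\partial_xu_1\ge\D_\sigma(u_1)-C_1e^{-2\sigma c}-C\|u_1\|_{L^2(1,2)}^2 .
\end{equation}

As $y\to-\infty$, $\phi_\mu'-\sigma\phi_\mu$ is asymptotic to a non-zero multiple of $e^{\kappa y}$. Since $\sigma>\kappa$, we can choose $A'$ such that
\[
\int_{-A'}^0e^{-2\sigma y}|\phi_\mu'-\sigma\phi_\mu|^2\,dy\ge C_1+2 .
\]
Take $M_0\ge A'+2$, and decrease $\varepsilon_0$ according to $A'$. Restricting $\D_\sigma$ to $[c-A',c]$, we get $\D_\sigma(u_1)\ge(C_1+1)e^{-2\sigma c}$. The quantity differentiated in \eqref{eq:rate} is bounded, and the last term there is integrable by \eqref{eq:decay}. Hence $\int_0^\infty e^{-2\sigma c(t)}dt\le C$.
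\end{proof}

\subsection{Kirchhoff stars and evenly branching trees}
In this subsection $V=0$ and $\gamma_v=0$. Let $0=x_0>x_1>\dots>x_m$, and let $b_0,\dots,b_m\ge2$ be integers. Start from the root half-line $e_1=[0,\infty)$ and move towards $x=-\infty$, splitting every edge into $b_k$ edges at the level $x_k$. We call the result an \emph{evenly branching tree}. It satisfies Assumption~H. For $m=0$ it is the star graph with $b_0+1$ half-lines.

A function on this tree is \emph{symmetric} if it depends only on the level $x$. Every function supported on $e_1$ is symmetric, and symmetry is preserved by the flow. A symmetric solution is described by a function $U(t)\in H^1(\R)$. For data in $D(H)$, the Kirchhoff conditions read
\[
\partial_xU(x_k+)=b_k\,\partial_xU(x_k-).
\]

\begin{theorem}\label{thm:kirchhoff}
Let $u$ be a symmetric $H^1$ solution, of any size, on an evenly branching Kirchhoff tree. As $t\to\pm\infty$ the following hold.
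\begin{itemize}
\item[i)] For each $k$, $U(t,x_k+x)-U(t,x_k-x)\to0$ locally uniformly in $x$.
\item[ii)] If $m\ge1$, then $u(t)\to0$ locally uniformly.
\item[iii)] For any $m\ge0$, if $u$ satisfies \eqref{eq:confined} with $M>0$ and $\varepsilon$ small, then $c(t)\to+\infty$.
\end{itemize}
\end{theorem}

By \cite[Proposition 4.1]{CN}, part iii) applies to all symmetric data close to a distant soliton on $e_1$.

\begin{proof}
Suppose first that $u_0\in D(H)$. Gronwall's inequality, applied to time differences, shows that $u$ is locally Lipschitz in time with values in $L^2$. Hence it is locally bounded in $D(H)$. Away from the points $x_k$, the equation gives $2\Im(\bar U_tU_x)=-\partial_x(|U_x|^2+\frac2p|U|^p)$. Therefore
\[
\frac d{dt}\Im\int_\R\bar UU_x=\sum_{k=0}^m(b_k^2-1)\,|U_x(t,x_k-)|^2 .
\]
So all the traces $U_x(\cdot,x_k\pm)$ are bounded in $L^2(\R)$ in terms of $\|u_0\|_{H^1}$.

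Fix $k$. Set $w(t,x)=U(t,x_k+x)-U(t,x_k-x)$ for $x\ge0$, and $w=0$ for $x<0$. Then $w$ is bounded in $H^1(\R)$, and
\begin{equation}\label{eq:w}
iw_t+w_{xx}=G+\sum_lh_l(t)\,\delta_{y_l},\qquad|G|\le C|w|,\qquad h_l\in L^2(\R),
\end{equation}
with finitely many points $y_l\ge0$. For symmetric $u_0\in H^1$, approximate by $(1+H/n)^{-1}u_0$. The solutions converge in $L^2$, locally uniformly in time. Taking weak limits of the $h_l$, we see that \eqref{eq:w} remains true.

We now apply a unique continuation estimate. Let $\tau>0$. For each $\omega\in\R$, the operator $\partial_x^2-\omega$ has a fundamental solution $K_\omega$ with $|K_\omega(x)|\le e^{\tau x}/(2\tau)$. One can take
\[
K_\omega=\mathbf 1_{x>0}\frac{\sinh(\sqrt\omega x)}{\sqrt\omega}\quad(\omega\le\tau^2),\qquad K_\omega=-\frac{e^{-\sqrt\omega|x|}}{2\sqrt\omega}\quad(\omega>\tau^2).
\]
Given $L>0$ and $t_0\in\R$, let $\vartheta(t)=\operatorname{sech}(t-t_0)$. Let $\eta$ be a cut-off equal to $1$ for $x\le L+1$ and to $0$ for $x\ge L+2$. The function $Z=\vartheta\eta w$ is supported in $0\le x\le L+2$. Since $|\vartheta'|\le\vartheta$,
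\[
iZ_t+Z_{xx}=G_1+G_2+\sum_l\vartheta h_l\,\eta(y_l)\,\delta_{y_l}.
\]
Here $|G_1|\le C|Z|$, while $G_2$ is supported in $L+1\le x\le L+2$ and bounded in $L^2(\R^2)$ uniformly in $t_0$.

Take the Fourier transform in time. Having compact support, $\hat Z(\omega)$ is the convolution of $K_\omega$ with the transformed right side. Plancherel's theorem gives
\[
\|e^{-\tau x}Z\|_{L^2(\R^2)}\le\frac{C_L}\tau\Bigl(\|e^{-\tau x}Z\|_{L^2(\R^2)}+e^{-\tau(L+1)}+\sum_l\|\vartheta h_l\|_{L^2(\R)}\Bigr).
\]
For $\tau\ge2C_L$ it follows that
\[
\|\vartheta w\|_{L^2(\R\times(0,L))}\le e^{-\tau}+e^{\tau L}\sum_l\|\vartheta h_l\|_{L^2(\R)} .
\]
Let $t_0\to\pm\infty$, and then $\tau\to\infty$. Since $w$ is uniformly continuous in $(t,x)$, this proves i).

If $m\ge1$, any locally uniform limit of $U(t_n)$ with $|t_n|\to\infty$ belongs to $L^2(\R)$ and is even about both $x_0$ and $x_1$. It is then periodic, hence zero. This proves ii).

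Finally, \eqref{eq:confined} gives $|U(t,c(t))-U(t,-c(t))|\ge\phi_\mu(0)-C\varepsilon$. So iii) follows from i) with $k=0$.
\end{proof}

\section{The role of the hypotheses and some open problems}\label{sec:further}

\subsection{What fails without the hypotheses}

\emph{Monotonicity at infinity cannot be dropped from Theorem~\ref{thm:escape}.} On the line let $V(x)=\sum_{n\ge1}n^{-1}\beta(x-n^2)$, where $\beta\ge0$ is smooth, compactly supported and equal to $1$ on $[-1,1]$. The confinement result \cite[Proposition 6.2]{CN} applies to this potential. Take $u_0=\phi_\mu(\cdot-n^2-n)$ with $n$ large. Conservation of energy and the bound $E_0(u(t))\ge E_0(\phi_\mu)$ give
\[
\int_\R V|u(t)|^2\le\int_\R V|u_0|^2\le Ce^{-2\kappa n}.
\]
If $c(t)$ came within distance $1$ of $n^2$ or of $(n+1)^2$, the left side would be at least a constant times $1/n$. Since $u$ is continuous in time, $c$ can only make small jumps. So the soliton stays between these two points forever.

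\emph{Theorem~\ref{thm:decay} fails if the solution is large on two half-lines.} On the line with a delta of strength $\gamma>0$, the function $e^{i\kappa^2t}\phi_\mu(|x|-c)$ is a standing wave when $2\kappa\tanh(\alpha\kappa c/2)=\gamma$; see \cite{FJ}. As $\kappa\downarrow\gamma/2$ we have $c\to\infty$. These waves are bounded in $H^1$ and become arbitrarily small on any fixed $\G_R$, but they do not decay.

\emph{Theorem~\ref{thm:decay} can fail on trapping graphs.} A triangle with equal sides and no potential carries small periodic standing waves which vanish at its vertices. Extended by zero, they solve the equation on any graph containing the triangle.

\emph{Theorem~\ref{thm:decay} fails in the Kirchhoff case.} On a star graph, $u_j=e^{i\kappa^2t}\phi_\mu$ for all $j$ is a standing wave, and it is small when $\mu$ is small. In our proof, the assumption that $V$ and the $\gamma_v$ do not all vanish enters only through the strictness of \eqref{eq:strict}. For the Kirchhoff Laplacian, the constant function is an admissible mode of frequency zero with zero flux.

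\subsection{Open problems}
The main remaining question is whether $c(t)\to+\infty$ for all confined solutions on a Kirchhoff graph satisfying Assumption~H. In view of the last example, a proof has to allow a small, wide structure to remain at the core. It must then show that such a structure cannot hold the large soliton. On trapping graphs the same issue arises for waves living on cycles. We expect escape in both cases, but the flux argument alone does not give it.

Even in the repulsive case, we do not know whether $c(t)$ obeys a lower bound of logarithmic order at \emph{every} large time. Radiation arriving late from infinity could push a very slow soliton back towards the core. The estimate \eqref{eq:escape} limits the depth and duration of such returns, but it does not exclude them.

\end{document}
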